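\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\OC{{\overline{\mathbb C}}}
\DeclareMathOperator{\capa}{cap}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A parabolic surface with unstable harmonic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a parabolic Riemann surface with a single Martin boundary
point whose quasiconformal deformations, with dilatation arbitrarily close
to 1, realize every metrizable Choquet simplex as a simplex of positive
harmonic functions. We also prove that no quasiconformal deformation changes
the harmonic dimension of a finitely sheeted covering of the plane, although
the topology of its Martin boundary can change. This settles invariance
problems studied by H.~Masaoka and S.~Segawa.
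\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

An open Riemann surface is called \emph{parabolic} if it has no Green
function. It is classical that this property is preserved by quasiconformal
homeomorphisms. This paper is about the effect of such homeomorphisms on a
finer invariant of a parabolic surface, the set of positive harmonic functions
near its ideal boundary.

Let $Y$ be parabolic and let $B\subset Y$ be a closed parametric disc. We
denote by $\mathcal H(Y)$ the cone of continuous functions $h\geq0$ on $Y$
which vanish on $B$ and are harmonic in $Y\setminus B$. The \emph{flux} of $h$
is $\Phi(h)=\int_{\partial B}*dh$. With the topology of locally uniform
convergence, the set
$$
S(Y)=\{h\in\mathcal H(Y):\Phi(h)=1\}
$$
is a metrizable \emph{Choquet simplex}, that is, a nonempty compact convex set
in which every point is the barycenter of a unique probability measure on the
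extreme points. Up to affine homeomorphism it does not depend on $B$, and $B$
may as well be any finite union of disjoint compact subsurfaces with smooth
boundary. (To enlarge $B$ to $B'$, subtract from $h$ the bounded harmonic
function in $Y\setminus B'$ with the same boundary values.)

Let $G$ be the Green function of $Y\setminus B$, normalized by
$-\Delta G(\cdot,y)=\delta_y$. By parabolicity, $G(\cdot,y)$ has flux 1 and
$\mathcal H(Y)$ contains no bounded function other than 0. The \emph{Martin
boundary} of $Y$ is the set of all limit functions of $G(\cdot,y)$ as $y$
leaves every compact set. It is a compact subset of $S(Y)$ and contains the
extreme points, which form the \emph{minimal} Martin boundary. Their number,
denoted by $\dim Y$, is the \emph{harmonic dimension} introduced by
M.~Heins~\cite{He}. We refer to~\cite{CC,He} for these facts and for the
standard potential theory used below. A parabolic surface with one end is a
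\emph{Heins surface}. The harmonic dimension of a Heins surface can be any
positive integer, countably infinite, or the cardinality of the continuum;
see~\cite{NT} for a proof and the history.

For surfaces that have a Green function, T.~Lyons~\cite{Ly} showed that the
Martin boundary is not a quasiconformal invariant, and S.~Segawa~\cite{Se}
found examples among plane domains. The problem whether quasiconformally
equivalent \emph{parabolic} surfaces have homeomorphic Martin boundaries is
recorded as open in~\cite{Rep}. Our first result shows that the quasiconformal
class of a Heins surface need not restrict $S(Y)$ at all.

\begin{theorem}\label{T:Unstable}
There exists a Heins surface $X$ of harmonic dimension one with the following
property. For every metrizable Choquet simplex $\Sigma$ and every $K>1$ there
is a $K$-quasiconformal homeomorphism of $X$ onto a Heins surface $Y$ such
that $S(Y)$ is affinely homeomorphic to $\Sigma$. The dilatation of this
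homeomorphism tends to $1$ at the ideal boundary.
\end{theorem}

Thus the Martin boundary of $X$ is a point, while the minimal Martin boundary
of $Y$ can be any nonempty compact metrizable space: take for $\Sigma$ the
probability measures on that space.

Earlier work on the parabolic problem has concentrated on
\emph{$p$-sheeted coverings of the plane}, that is, surfaces $X$ with a proper
holomorphic map $\pi\colon X\to\C$ of degree $p$. They are parabolic, and they
have infinite genus when there are infinitely many branch points. Two questions
about them are raised in~\cite{Rep}: whether their harmonic dimension is a
quasiconformal invariant, and whether the topology of their Martin boundary is.
Masaoka and Segawa~\cite{MS05} proved that two quasiconformally equivalent
$p$-sheeted coverings have the same harmonic dimension if $p=2$ or $3$.
Masaoka~\cite{Ma} proved this for all $p$ when both surfaces belong to a
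special class, the coverings of Heins type. He also allowed the second surface
to be arbitrary when the first is two-sheeted of Heins type and its branch
points satisfy an additional condition. We remove all these restrictions.

\begin{theorem}\label{T:Stable}
Let $X$ be a $p$-sheeted covering of the plane, $1\leq p<\infty$, and let $Y$
be any Riemann surface quasiconformally equivalent to $X$. Then
$\dim Y=\dim X$.
\end{theorem}

The second question has the opposite answer.

\begin{theorem}\label{T:Three}
For every $K>1$ there are two $K$-quasiconformally equivalent three-sheeted
coverings of the plane whose Martin boundaries are not homeomorphic.
\end{theorem}

In Section~\ref{S:Cyl} we prove Theorem~\ref{T:Unstable} by gluing long
cylinders in a fixed pattern, so that their lengths encode a Markov chain.
As in the transient examples of Lyons~\cite{Ly} and I.~Benjamini~\cite{Be}, the
instability comes from a small bias which is detected by the law of large
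numbers. Section~\ref{S:Sheets} contains the proof of Theorem~\ref{T:Stable}.
Its main step is to find on $Y$ a harmonic function comparable to $\log|\pi|$ on
all sheets. For this we order the values in each fiber and follow the flux
through the lowest ones, an idea adapted from the work of J.~Hendrickx and
J.~Tsitsiklis~\cite{HT} on averaging processes. We then separate the minimal
functions by a thin set, in the spirit of the description of $\dim X$
in~\cite{MS97}. Theorem~\ref{T:Three} is proved in Section~\ref{S:Tripods}.

Our results leave two natural problems. One is to characterize the parabolic
surfaces whose harmonic dimension is the same throughout their quasiconformal
class. The other is to determine which compact subsets of a finite-dimensional
simplex are Martin boundaries of finitely sheeted coverings of the plane.

\section{A surface built from long cylinders}\label{S:Cyl}

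Let $V_0,V_1,\dots$ be nonempty finite sets with $|V_0|=1$. For $n\geq1$ let
$P_n$ be a \emph{stochastic} $V_n\times V_{n-1}$ matrix, so that its entries are
nonnegative and its row sums are 1. Vectors are written as rows, $\|x\|$ is the
$\ell^1$-norm, and the norm of a matrix is the largest norm of a row. We write
$P=(P_n)$ and denote by $\varprojlim P$ the compact convex set of sequences
$\xi=(\xi_n)$, where $\xi_n$ is a probability vector on $V_n$ and
$\xi_nP_n=\xi_{n-1}$.

Suppose that all entries of the $P_n$ are positive, and let numbers $M_n\geq1$
be given. For each $v\in V_n$ fix a sphere $N_v$ with round holes, which we call
a \emph{node of level $n$}. It has one \emph{upper} boundary circle for each
element of $V_{n+1}$ and, if $n\geq1$, one \emph{lower} boundary circle for each
element of $V_{n-1}$. For $w\in V_n$ and $v\in V_{n-1}$, join the corresponding
circles of $N_v$ and $N_w$ by the flat \emph{cylinder of level $n$}
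$$
C_{wv}=(\R/\Z)\times[0,M_n/P_n(w,v)].
$$
The attaching maps have constant speed, respect the orientations, and do not
depend on $P$. We obtain a Riemann surface $X(P)$. For $B$ we take a round disc
in the interior of the node of level 0.

\begin{theorem}\label{T:Chain}
For each $n\geq1$ let $\mathcal P_n$ be a finite family of stochastic
$V_n\times V_{n-1}$ matrices with positive entries. The numbers $M_n$ can be
chosen so that for every $P\in\prod_n\mathcal P_n$ the surface $X(P)$ is a Heins
surface and $S(X(P))$ is affinely homeomorphic to $\varprojlim P$.
\end{theorem}

The proof uses an elementary stability property of inverse limits.

\begin{lemma}\label{L:Shadow}
Let $x_n$ be nonnegative vectors on $V_n$ with $\|x_n\|\to1$ and
$\|x_{n+1}P_{n+1}-x_n\|\leq\epsilon_n$, where $\sum\epsilon_n<\infty$. Then
$$
\xi_n=\lim_{k\to\infty}x_kP_kP_{k-1}\cdots P_{n+1}
$$
defines the only element of $\varprojlim P$ with $\|\xi_n-x_n\|\to0$, and
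$\|\xi_n-x_n\|\leq\sum_{k\geq n}\epsilon_k$. Moreover, if $P_n'$ are stochastic
matrices with $\sum\|P_n-P'_n\|<\infty$, then $\varprojlim P$ and
$\varprojlim P'$ are affinely homeomorphic.
\end{lemma}

{\sc Proof.} Stochastic matrices do not increase the norm. Hence the terms with
indices $k$ and $k+1$ under the limit differ by at most $\epsilon_k$, which gives
existence and the estimate. For $\xi,\xi'\in\varprojlim P$ the distance
$\|\xi_n-\xi'_n\|$ is nondecreasing in $n$, which gives uniqueness. For the last
statement apply this to $x\in\varprojlim P'$, and then exchange $P$ and $P'$. The
two maps obtained are affine and inverse to each other. They are continuous
because the limits are uniform in $x$. \qed

\medskip
{\sc Proof of Theorem~\ref{T:Chain}.} Fix positive numbers $\delta_n$ with
$\delta_1\leq1/3$, $\delta_{n+1}\leq\delta_n/2$ and $\delta_n|V_n|\to0$. Let
$\Omega_n$ be the interior of the union of the nodes of level less than $n$ and
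the cylinders of level at most $n$, with $B$ removed. This is a domain bounded by
$\partial B$ and the lower circles of the nodes of level $n$. Let $\mathcal H_n$
be the class of nonnegative continuous functions on $\overline{\Omega}_n$ which
are harmonic in $\Omega_n$ and vanish on $\partial B$.

We choose the $M_n$ inductively. A node with infinite half-cylinders attached to
all its boundary circles is a punctured sphere, on which nonnegative harmonic
functions are constant. By Harnack's compactness theorem there is therefore a
length $\ell_n$ such that, if $M_n,M_{n+1}\geq\ell_n$, then
\begin{equation}\label{E:Node}
\max_{N_w}h\leq(1+\delta_n)\min_{N_w}h,\qquad w\in V_n,\ h\in\mathcal H_{n+1}.
\end{equation}
Next, $\Phi(h)$ is a fixed multiple of the mean of $h$ over a circle concentric
with $\partial B$. Apply Harnack's inequality in the domain obtained from
$\Omega_n$ by cutting off the cylinders of level $n$ at height 1. Once
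$M_1,\dots,M_{n-1}$ are chosen, there are only finitely many such domains. So
there is $A_n\geq1$, independent of $P$ and of $M_n,M_{n+1},\dots$, such that
$h\leq A_n\Phi(h)$ on the nodes of level $n-1$ for all $h\in\mathcal H_n$. With
$\ell_0=1$ we put
$$
M_n=\max\{\ell_{n-1},\,\ell_n,\,A_n|V_n|/\delta_n\}.
$$

The nodes of level at least $n$ and the cylinders between them form a connected
set, so $X(P)$ has one end. The function which increases linearly from 0 to 1
along each cylinder of level $n$, and is locally constant elsewhere, has
Dirichlet integral
\begin{equation}\label{E:Energy}
\sum_{w,v}P_n(w,v)/M_n=|V_n|/M_n\leq\delta_n .
\end{equation}
Since this tends to 0, the surface is parabolic.

Mark a point $y_w$ on a lower circle of each node $N_w$ of positive level. For
$h\in\mathcal H_n$ define the vector $x_n=x_n(h)$ on $V_n$ by
$x_n(w)=h(y_w)/M_n$. Assume that
\begin{equation}\label{E:Flat}
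|h-h(y_w)|\leq\delta_nh(y_w)\quad\text{on the lower circles of $N_w$, for all
$w\in V_n$.}
\end{equation}
By~\eqref{E:Node}, this is automatic if $h\in\mathcal H_{n+1}$. The flux $f_{wv}$
of $h$ through $C_{wv}$ is the difference of the means of $h$ over the two ends
of $C_{wv}$, divided by its length. Writing $\Phi=\Phi(h)$, we get
$$
|f_{wv}-x_n(w)P_n(w,v)|\leq P_n(w,v)\bigl(\delta_nx_n(w)+A_n\Phi/M_n\bigr).
$$
The sum of the right-hand sides is at most $\delta_n(\|x_n\|+\Phi)$, and the sum
of the $f_{wv}$ is $\Phi$. Since $\delta_n\leq 1/3$, it follows that
$\|x_n\|\leq2\Phi$, and then
\begin{equation}\label{E:Flux}
\bigl|\|x_n\|-\Phi\bigr|\leq\sum_{w,v}|f_{wv}-x_n(w)P_n(w,v)|\leq3\delta_n\Phi .
\end{equation}
If $h\in\mathcal H_{n+1}$ satisfies~\eqref{E:Flat} at level $n+1$, we can
use~\eqref{E:Flux} at both levels $n$ and $n+1$. At each node of level $n$ the
fluxes through the upper and the lower circles have the same sum. Hence
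\begin{equation}\label{E:Step}
\|x_{n+1}P_{n+1}-x_n\|\leq6\delta_n\Phi .
\end{equation}

Lemma~\ref{L:Shadow} now assigns to each $h\in S(X(P))$ an element
$\xi(h)\in\varprojlim P$ with $\|\xi_n(h)-x_n(h)\|\leq12\delta_n$. The map
$h\mapsto\xi(h)$ is affine and continuous, since each $\xi_n$ is a uniform limit
of such maps. By compactness it remains to show that it is bijective.

Suppose that $\xi(h)=\xi(h')$. Then $\|x_n(h)-x_n(h')\|\leq24\delta_n$,
and~\eqref{E:Flat} gives $|h-h'|\leq28\delta_nM_n$ on $\partial\Omega_n$. Let
$\omega_n\in\mathcal H_n$ be equal to 1 on $\partial\Omega_n\setminus\partial B$.
Its flux equals its Dirichlet integral, which is at most $|V_n|/M_n$
by~\eqref{E:Energy}. For a fixed point $z$, the maximum principle and Harnack's
inequality yield
$$
|h(z)-h'(z)|\leq28\delta_nM_n\omega_n(z)\leq C(z)\,\delta_n|V_n|\to0 .
$$
Thus $h=h'$.

Finally, let $\xi\in\varprojlim P$. Let $g_k\in\mathcal H_k$ be equal to
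$M_k\xi_k(w)$ on the lower circles of $N_w$ for each $w\in V_k$. Then
$x_k(g_k)=\xi_k$, and $g_k$ satisfies~\eqref{E:Flat} at all levels up to $k$. We
have $\Phi(g_k)\to1$ by~\eqref{E:Flux}, and
$\|x_n(g_k)-\xi_n\|\leq12\delta_n\Phi(g_k)$ for $n\leq k$ by~\eqref{E:Step}. A
subsequence of $(g_k)$ converges to some $h\in S(X(P))$ with
$\|x_n(h)-\xi_n\|\leq12\delta_n$ for all $n$. By Lemma~\ref{L:Shadow},
$\xi(h)=\xi$. \hfill\qed(Theorem~\ref{T:Chain})

\medskip
We next look for families $\mathcal P_n$ whose members are almost equal but which
produce all simplices. We use a theorem of A.~Lazar and
J.~Lindenstrauss~\cite{LL}: \emph{every metrizable Choquet simplex is affinely
homeomorphic to the inverse limit given by a sequence of stochastic
$I_{k+1}\times I_k$ matrices, where $I_k=\{1,\dots,k\}$.} (For a simplex with
$d<\infty$ vertices, send $i\in I_{k+1}$ to $\min\{i,k,d\}$.)

\begin{lemma}\label{L:Bias}
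There exist sets $V_n$ and families $\mathcal P_n$ as in Theorem~\ref{T:Chain},
and numbers $K_n\to1$, such that
\begin{enumerate}
\item the ratio of corresponding entries of any two members of $\mathcal P_n$ is
at most $K_n$;
\item every metrizable Choquet simplex is affinely homeomorphic to
$\varprojlim P$ for some $P\in\prod_n\mathcal P_n$.
\end{enumerate}
\end{lemma}

{\sc Proof.} Fix $k\geq1$ and a finite $2^{-k}$-dense subset $\mathcal Q$ of the
stochastic $I_{k+1}\times I_k$ matrices. For $Q\in\mathcal Q$ let $\nu_Q$ be the
probability distribution on $\mathcal Q$ whose weights are proportional to
$1+1/k$ at $Q$ and to 1 elsewhere. By the law of large numbers there is $m$ such
that, for every $Q$, the most frequent value among $m$ independent samples from
$\nu_Q$ is $Q$ with probability at least $1-2^{-k}$. Ties are broken by a fixed
rule. Consider the following \emph{block} of $m+1$ random transitions:
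$$
I_{k+1}\to I_{k+1}\times\mathcal Q\to\dots\to I_{k+1}\times\mathcal Q^m\to I_k .
$$
Each of the first $m$ transitions appends a sample from $\nu_Q$. The last one
takes $(i,Q_1,\dots,Q_m)$ to $j$ with probability $Q^*(i,j)$, where $Q^*$ is the
most frequent of $Q_1,\dots,Q_m$. The product of the transition matrices is within
$2\cdot2^{-k}$ of $Q$. Changing $Q$ changes their entries by factors at most
$1+1/k$.

Replace each transition matrix $T$ by $(1-\theta)T+\theta U$, where $U$ is the
stochastic matrix of the same size with constant entries and
$\theta=2^{-k}/(m+1)$. All entries become positive, the bound for the ratios
persists, and the product is within $4\cdot2^{-k}$ of $Q$.

Now concatenate the blocks for $k=1,2,\dots$. Number their sets as
$V_0=I_1,V_1,\dots$, against the direction of the arrows, and let $\mathcal P_n$
consist of the matrices that occur for the transition $V_n\to V_{n-1}$ as $Q$
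varies. Then (1) holds. Given any sequence of stochastic $I_{k+1}\times I_k$
matrices, we can choose $Q$ in the $k$-th block so that the product over this block
is within $5\cdot2^{-k}$ of the $k$-th given matrix. Replacing blocks by their
products does not change an inverse limit. So (2) follows from
Lemma~\ref{L:Shadow} and the theorem of Lazar and Lindenstrauss. \qed

\medskip
{\sc Proof of Theorem~\ref{T:Unstable}.} Apply Theorem~\ref{T:Chain} to the
families of Lemma~\ref{L:Bias}. Choose $P^0$ so that $\varprojlim P^0$ is a point,
and put $X=X(P^0)$. Given $\Sigma$ and $K$, choose $P$ with $\varprojlim P$
affinely homeomorphic to $\Sigma$. By Lemma~\ref{L:Shadow} we may assume that
$P_n=P_n^0$ for the finitely many $n$ with $K_n>K$. Put $Y=X(P)$. The homeomorphism
$X\to Y$ which is the identity on the nodes and stretches each cylinder linearly
has dilatation at most $\min\{K,K_n\}$ on the cylinders of level $n$.
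\hfill\qed(Theorem~\ref{T:Unstable})

\section{Deforming finitely sheeted coverings}\label{S:Sheets}

Let $\pi\colon X\to\C$ be proper of degree $p$, and let $Y$ be quasiconformally
equivalent to $X$. If $X$ is the plane or the punctured plane, then $Y$ is
conformally equivalent to $X$. Otherwise both surfaces are covered by the disc, and
the extension of Douady and Earle~\cite{DE} provides a quasiconformal
\emph{diffeomorphism} between them. So we regard $Y$ as the surface $X$ with a
second smooth conformal structure, for which the identity map is
$K$-quasiconformal.

Write $\log\pi=t+i\theta$. After multiplying $\pi$ by a constant we may assume that
none of the numbers $0,1,2,4,8,\dots$ is a critical value of $t$. We take
$B=\{t\leq0\}$. For a noncritical $\rho>0$ the set $\Gamma_\rho=\{t=\rho\}$,
oriented as the boundary of $\{t<\rho\}$, consists of at most $p$ closed curves,
each of which covers the circle $|z|=e^\rho$. We call them \emph{loops of height
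$\rho$}.

Let $D(f;E)=\int_E(f_t^2+f_\theta^2)\,dt\,d\theta$ be the Dirichlet integral on
$X$. The Dirichlet integral $D_Y$ on $Y$ satisfies $D/K\leq D_Y\leq KD$. The
operator $*$ and all notions of potential theory refer to $Y$. In particular,
$\omega_\rho$ denotes the continuous function which is 0 on $B$, is 1 on
$\{t\geq\rho\}$, and is harmonic on $Y$ in between. The letters $c$ and $C$ stand
for positive constants which depend only on $p$ and $K$ and may change from line to
line.

\begin{theorem}\label{T:Growth}
Every $g\in S(Y)$ satisfies $g\leq Ct$ on $\{t\geq2\}$. There exists $h\in S(Y)$
with $h\geq ct$ on $\{t\geq2\}$.
\end{theorem}

The difficulty is in the lower bound. Different sheets may be joined by arbitrarily
thin necks, so that there is no uniform Harnack inequality between them. The next
two lemmas will serve as a substitute.

For a locally Lipschitz function $u$ on $\{t>0\}$, let $u_1(z)\geq\dots\geq u_p(z)$
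be its values on $\pi^{-1}(z)$, counted with multiplicity. We view the $u_j$ as
functions of $(t,\theta)$. They are continuous, and locally Lipschitz away from the
critical values of $\pi$. Almost everywhere, $|\nabla u_j|^2$ is at most the sum of
$|\nabla u|^2$ over the fiber.

\begin{lemma}\label{L:Circles}
Let $u$ be positive, locally Lipschitz and superharmonic in $\{t>0\}$. Then
\begin{equation}\label{E:Log}
D(\log u;\{t>r\})\leq C/r,\qquad r>0 .
\end{equation}
Moreover, there are a constant $A=A(p,K)\geq2$ and noncritical heights
$\rho_n\in(2^n,2^{n+1})$, $n\geq0$, such that
\begin{enumerate}
\item any two values of $u$ on one loop of height $\rho_n$ have ratio at most $A$;
\item for each $j$, any two values of $u_j$ on the union of the circles $t=\rho_n$
and $t=\rho_{n+1}$ have ratio at most $A$.
\end{enumerate}
\end{lemma}

{\sc Proof.} Let $\eta$ be the piecewise linear function of $t$ which is 1 on
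$[r,R]$ and 0 outside $[r/2,2R]$. Testing the inequality $-\Delta u\geq0$ against
$\eta^2/u$ gives $\int\eta^2|\nabla\log u|^2\leq4\int|\nabla\eta|^2$ on $Y$. The
right-hand side is at most $8\pi pK(2/r+1/R)$, and~\eqref{E:Log} follows as
$R\to\infty$.

By~\eqref{E:Log} we can choose $\rho_n$ so that the integral of
$(\partial_\theta\log u)^2$ over $\Gamma_{\rho_n}$ is at most $C4^{-n}$. Then the
total variation of $\log u$ along $\Gamma_{\rho_n}$ is at most $C$. This proves (1)
and bounds the oscillation of $\log u_j$ on each of the circles. By the
Cauchy--Schwarz inequality and~\eqref{E:Log}, the means of $\log u_j$ over two
consecutive circles differ by at most $C(2^{n+2}\cdot2^{-n})^{1/2}$. This
proves (2). \qed

\medskip
For a compact set $E\subset Y\setminus B$, let $\capa E$ be the infimum of $D_Y(f)$
over compactly supported Lipschitz functions with $f=0$ on $B$ and $f\geq1$ on $E$.
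The equilibrium measure of $E$ has mass $\capa E$. Its Green potential is at most 1,
and equals 1 in the interior of $E$. We also note that if a potential $G\mu$ is
dominated by some $g\in\mathcal H(Y)$, then its mass satisfies
\begin{equation}\label{E:Mass}
\|\mu\|\leq\Phi(g).
\end{equation}
This follows from Fatou's lemma applied to the normal derivatives on $\partial B$,
because each $G(\cdot,y)$ has flux 1.

\begin{lemma}\label{L:Potential}
Let $\mu$ be a finite positive measure on $Y\setminus B$ and let $\gamma$ be a loop
of height $\rho$. Then $\inf_\gamma G\mu\leq C\rho\|\mu\|$. Furthermore,
$\inf_\gamma G\mu=o(\rho)$ as $\rho\to\infty$, uniformly in $\gamma$.
\end{lemma}

{\sc Proof.} If $f=0$ on $B$ and $f\geq1$ on $\gamma$, then the fiberwise maximum
$f_1$ vanishes for $t=0$ and is at least 1 for $t=\rho$. Integration along the
segments $\theta=\mathrm{const}$ gives $D(f)\geq2\pi/\rho$. Thus
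$\capa\gamma\geq c/\rho$. The equilibrium measure $\nu$ of $\gamma$ satisfies
$G\nu\leq\omega_\rho$ by the maximum principle, so
$$
\frac c\rho\,\inf_\gamma G\mu\leq\int G\mu\,d\nu=\int G\nu\,d\mu
\leq\int\omega_\rho\,d\mu .
$$
Here $\omega_\rho\leq1$, and $\omega_\rho\to0$ pointwise because $Y$ is parabolic.
\qed

\medskip
{\sc Proof of Theorem~\ref{T:Growth}.} Let $g\in S(Y)$ and $\lambda>0$. The greatest
harmonic minorant of $\min\{g,\lambda\}$ is a bounded element of $\mathcal H(Y)$,
hence zero. So $\min\{g,\lambda\}$ is a potential, of mass at most 1
by~\eqref{E:Mass}. Lemma~\ref{L:Potential} with $\lambda\to\infty$ shows that
$\inf_\gamma g\leq C\rho$ for every loop $\gamma$ of height $\rho$. By
Lemma~\ref{L:Circles}, applied to $g+1$, we get $g\leq C2^n$ on $\Gamma_{\rho_n}$.
The upper bound follows from the maximum principle.

For the lower bound let $T=2^N$, $N\geq2$, and $u=T\omega_T$. By Dirichlet's
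principle,
$$
\Phi(u)=D_Y(u)/T\leq D_Y(t;\{0<t<T\})/T\leq2\pi pK .
$$
Apply Lemma~\ref{L:Circles} to $u$, and put
$a_j(n)=2^{-n}\max_{t=\rho_n}u_j$. Then $a_j(N)=1$ and
\begin{equation}\label{E:Slopes}
2^na_j(n)/A\leq u_j\leq A\,2^na_j(n)\quad\text{for $t=\rho_n$ and $t=\rho_{n+1}$.}
\end{equation}
In particular, $a_j(n+1)\leq Aa_j(n)$. We show by induction on $j$ that
\begin{equation}\label{E:Claim}
a_j(n)\geq\sigma_j,\qquad 0\leq n\leq N,
\end{equation}
where $\sigma_j\in(0,1]$ depends only on $p$ and $K$.

Put $\sigma_0=1$. Fix $j\geq1$, assume~\eqref{E:Claim} for $j-1$ if $j>1$, and let
$\tau=\sigma_{j-1}/(2A^2)$. It suffices to consider an index $m\leq N$ with
$a_j(m)<\tau$. Let $l$ be the first index after $m$ with $a_j(l)\geq\tau$. Since
$a_j(N)$ and $a_j(N-1)$ both exceed $\tau$, this index exists and $l<N$, so
$\rho_l<T$. For $m\leq n<l$ put $\lambda_n=A\tau2^n$. Then $2\lambda_n<T$, and
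by~\eqref{E:Slopes}
\begin{equation}\label{E:Gap}
u_j<\lambda_n,\qquad u_{j-1}\geq2\lambda_n\qquad
\text{for $t=\rho_n$ and $t=\rho_{n+1}$,}
\end{equation}
where the second inequality is omitted if $j=1$. For $m\leq n\leq l$ define
$$
L_n=\{x\in\Gamma_{\rho_n}:u(x)\leq u_j(\pi(x))\},\qquad F_n=\int_{L_n}*du .
$$
If $m\leq n<l$ and $\lambda_n<\lambda<2\lambda_n$, then by~\eqref{E:Gap} the function
$u$ omits the value $\lambda$ on $\Gamma_{\rho_n}$ and $\Gamma_{\rho_{n+1}}$, and the
set $\{u<\lambda\}$ meets them exactly in $L_n$ and $L_{n+1}$. In particular, each
$L_n$ is a union of loops.

Let $\rho<T$ be a noncritical height, and let $\lambda\in(0,T)$ be a regular value of
$u$ which is omitted on $\Gamma_\rho$. Green's formula in the relatively compact set
$\{u<\lambda,\,t>\rho\}$ gives
\begin{equation}\label{E:Green}
\int_{\Gamma_\rho\cap\{u<\lambda\}}*du=\int_{\{u=\lambda,\ t>\rho\}}|{*du}| .
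\end{equation}
The right-hand side is nonincreasing in $\rho$. Taking
$\lambda\in(\lambda_n,2\lambda_n)$ and $\rho=\rho_n,\rho_{n+1}$, we obtain
\begin{equation}\label{E:Monotone}
F_m\geq F_{m+1}\geq\dots\geq F_l .
\end{equation}
Moreover, if $m\leq n<l$ and $\max_{L_n}u\leq b\leq\lambda_n$, then integration
of~\eqref{E:Green} over $\lambda\in(b,2b)$ and the coarea formula give
\begin{equation}\label{E:Coarea}
bF_n=D_Y(u;\{b<u<2b,\ t>\rho_n\}).
\end{equation}

We use~\eqref{E:Coarea} twice. First take $n=m$ and $b=2^ma_j(m)$.
By~\eqref{E:Log}, the right-hand side is at most $Cb^22^{-m}$. Hence
\begin{equation}\label{E:Upper}
F_m\leq Ca_j(m).
\end{equation}
Next let $k$ be the least integer with $2^k\geq2A^2$. If $l-m<k$, then
$a_j(m)\geq A^{-k}\tau$, which is a bound of the required form. Otherwise take
$n=l-k$ and $b=\lambda_n$. We have $u_j<b$ for $t=\rho_n$, and
$u_j\geq2^l\tau/A\geq2b$ for $t=\rho_l$. So $u_j$ runs through the whole interval
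$[b,2b]$ on every segment $\theta=\mathrm{const}$ between these two circles. The
right-hand side of~\eqref{E:Coarea} is therefore at least $2\pi b^2/(K\rho_l)$, and
$F_n\geq c\tau$. Together with~\eqref{E:Monotone} and~\eqref{E:Upper} this gives
$a_j(m)\geq c\tau$, and the induction is complete.

By~\eqref{E:Slopes} and~\eqref{E:Claim} with $j=p$, we have $u\geq c2^n$ on
$\Gamma_{\rho_n}$ for $0\leq n\leq N$. The minimum principle gives $u\geq ct$ on
$\{2\leq t\leq T\}$. As $N\to\infty$, a subsequence of the functions $u$ converges to
an element of $\mathcal H(Y)$ which satisfies this bound on $\{t\geq2\}$ and has flux
at most $2\pi pK$. Dividing by the flux, we obtain $h$.
\hfill\qed(Theorem~\ref{T:Growth})

\medskip
{\sc Proof of Theorem~\ref{T:Stable}.} Let $h$ be as in Theorem~\ref{T:Growth}. Every
$g\in S(Y)$ satisfies $g\leq Ch$ on $\{t\geq2\}$, and so everywhere. By uniqueness of
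representing measures, every extreme point of $S(Y)$ is an atom of mass at least
$1/C$ of the measure representing $h$. Hence there are only $d\leq C$ extreme points
$h_1,\dots,h_d$. They are linearly independent, and $\mathcal H(Y)$ consists of their
nonnegative combinations. Their sum $H$ satisfies $ct\leq H\leq Ct$ on $\{t\geq2\}$.

Let $Y'$ be another smooth conformal structure on $X$ for which the identity map
$X\to Y'$ is $K$-quasiconformal. We will prove that $\dim Y'\geq d$. This is enough,
since either $Y$ or $Y'$ may be taken to be $X$.

Consider the nonnegative superharmonic function
$$
q=H-\max_ih_i=\min_i\,(H-h_i)
$$
in $Y\setminus B$. Its greatest harmonic minorant is a nonnegative combination of
$h_1,\dots,h_d$. It is dominated by $H-h_i$, so the coefficient of $h_i$ is zero for
every $i$. Thus $q=G\mu$, and $\mu$ is finite by~\eqref{E:Mass}. Take the heights
$\rho_n$ given by Lemma~\ref{L:Circles} for $q+1$. By Lemma~\ref{L:Potential}, the
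maximum of $q$ on $\Gamma_{\rho_n}$ is $o(2^n)$. So there is $n_0\geq1$ such that
\begin{equation}\label{E:Small}
q<H/4\quad\text{on }\Gamma_{\rho_n},\qquad n\geq n_0 .
\end{equation}

The open sets $U_i=\{h_i>H/2\}$ are disjoint. Let $E$ be the complement of their
union in $Y\setminus B$. We have $q\geq H/2$ on $E$, so $E$ misses $\Gamma_{\rho_n}$
for $n\geq n_0$. The function $2h_i-H$ is positive somewhere, because
$H-2h_i\notin\mathcal H(Y)$. By the maximum principle $U_i$ meets $\Gamma_{\rho_n}$
for all large $n$, and therefore it contains a whole loop of height $\rho_n$.

We now show that $E$ is small in terms of capacity on $Y'$. For $n\geq n_0$ let
$X_n=\{\rho_n<t<\rho_{n+1}\}$, and let $\phi_n$ be $(q-H/4)^+$ in $X_n$ and 0
elsewhere. By~\eqref{E:Small}, this is a Lipschitz function with compact support in
$X_n$, and
$$
D_Y(\phi_n)=\int\phi_n\,d\mu\leq C2^n\mu(X_n).
$$
On $E\cap X_n$ we have $\phi_n\geq H/4$. So for a suitable $c$ the compact set
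$E_n=\{\phi_n\geq c2^n\}$ contains $E\cap X_n$ in its interior. Since
$D_{Y'}\leq K^2D_Y$, its capacity on $Y'$ is at most $C2^{-n}\mu(X_n)$.

From here on we work on $Y'$. Let $h'\in S(Y')$ be given by Theorem~\ref{T:Growth},
and let $e_n$ be the equilibrium potential of $E_n$. Then
$$
s=C\sum_{n\geq n_0}2^ne_n
$$
is the potential of a finite measure. If $C$ is large enough and $M$ is the maximum of
$h'$ on $\{t\leq\rho_{n_0}\}$, then $h'\leq s+M$ on $E$. Therefore the function $v_i$
which equals $(h'-s-M)^+$ in $U_i$ and 0 elsewhere is subharmonic in $Y'\setminus B$.
It is not identically zero: on a loop of height $\rho_n$ in $U_i$ we have
$h'\geq c2^n$, while $\inf s=o(2^n)$ by Lemma~\ref{L:Potential}. Since $v_i\leq h'$,
its least harmonic majorant $g_i$ is a nonzero element of $\mathcal H(Y')$.

The functions $g_1,\dots,g_d$ are linearly independent. Indeed, a nontrivial relation
can be written as $\sum_{I}b_ig_i=\sum_{J}b_ig_i$, with $b_i>0$ and with disjoint
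index sets $I$ and $J$, not both empty. Call this function $g$. As the $U_i$ are
disjoint, $g\geq\sum_{I\cup J}b_iv_i$. Least harmonic majorants are additive, so
$g\geq\sum_{I\cup J}b_ig_i=2g$. Then $g=0$, which is impossible. Thus
$\dim Y'\geq d$. \hfill\qed(Theorem~\ref{T:Stable})

\section{Moving the nonminimal boundary}\label{S:Tripods}

The two surfaces in Theorem~\ref{T:Three} will have a triangle as their simplex. We
identify it with the set of probability vectors in $\R^3$, with vertices
$\mathbf e_1,\mathbf e_2,\mathbf e_3$. The \emph{tripod} with center at an interior
point $a$ is the union of the three segments $[a,\mathbf e_j]$.

\medskip
{\sc Proof of Theorem~\ref{T:Three}.} Fix two distinct interior points $a',a''$ and a
large number $L$. Put $L_n=Ln^3$, and let $a(n)\in\{a',a''\}$ for $n\geq1$. Define
$$
R_n(\zeta)=\sum_{j=1}^3\frac{c_{n,j}}{\zeta-3j},\qquad
c_{n,j}=e^{-L_n/a_j(n)},\qquad Q_n=\{\zeta\in\OC:|R_n(\zeta)|\leq1\}.
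$$
Outside the discs $|\zeta-3j|<1$ we have $|R_n|\leq3e^{-L_n}$. By the argument
principle, every value of larger modulus is taken exactly once in each of them. In the
$j$-th disc,
\begin{equation}\label{E:Pole}
R_n(\zeta)=c_{n,j}/(\zeta-3j)+O(e^{-L_n}).
\end{equation}
So $Q_n$ is a sphere with three holes, and $R_n$ maps each boundary curve
homeomorphically onto the unit circle. Let $Z_1,Z_2,Z_3$ be copies of the plane with
the discs $|z-4^n|<1$, $n\geq1$, removed. Attach the $j$-th boundary curve of $Q_n$ to
$Z_j$ by the map $4^n+R_n$. The result $W$ is a three-sheeted covering of the plane,
and each sheet $Z_j$ continues without branching up to the circles
$|z-4^n|=4e^{-L_n}$. Let $B$ be the closed unit disc in $Z_1$. We claim that the Martin
boundary of $W$ is the union of the tripods whose centers occur infinitely often in the
sequence $a(n)$.

Let $v$ be harmonic, with $|v|\leq1$, on the part of $W$ over $|z|>r_k=2\cdot4^k$, and
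continuous up to the boundary. The function
$$
s_k(z)=\sum_{n>k}\frac1{L_n}\log\left|\frac{4^nz-1}{z-4^n}\right|
$$
is positive and superharmonic in $|z|>1$. It is at least 1 on the circles
$|z-4^n|=4e^{-L_n}$ with $n>k$, and at most $\eta_k=\sum_{n>k}4n/L_n$ on $Z_j$. Compare
$v$ on the continued $j$-th sheet with the bounded harmonic function in $|z|>r_k$ that
has the same values on $|z|=r_k$. By the maximum principle they differ by at most
$2s_k$. Since $k$ can be increased and $\eta_k\to0$, the function $v$ has a limit
$\Lambda_j(v)$ as $z\to\infty$ in $Z_j$. This limit is within $2\eta_k$ of the mean of
$v$ over $|z|=r_k$ in $Z_j$.

It follows that $G(\cdot,y)$ tends to some $h_j\in S(W)$ as $y\to\infty$ in $Z_j$. To see
that $h_1,h_2,h_3$ are linearly independent, take $k$ large, and let $v_i$ be as above
with boundary values 1 on $Z_i$ and 0 on the other sheets. Then the matrix
$(\Lambda_j(v_i))$ is close to the identity. After a smooth cutoff near $|z|=r_k$ and
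extension by zero, $v_i$ becomes the potential $G\mu_i$ of a signed measure with compact
support. Hence $\int h_j\,d\mu_i=\Lambda_j(v_i)$, which proves independence. We identify
$h_j$ with $\mathbf e_j$.

For $y\in Q_n$ let $m(y)=(m_1,m_2,m_3)$ be the harmonic measures at $y$ of the three
boundary curves of $Q_n$. For fixed $x$ we have $G(x,y)=\sum_jm_jh_j(x)+o(1)$ as
$n\to\infty$, uniformly in $y$. To compute $m(y)$, write $a=a(n)$ and
$b_j(\zeta)=\log^+(1/|\zeta-3j|)$. The function $\log|(\zeta-3l)/(\zeta-3j)|$ is harmonic
on $Q_n$ and equals $b_j-b_l+O(1)$. By~\eqref{E:Pole}, $b_j=L_n/a_j+O(1)$ on the $j$-th
boundary curve, and $b_j=0$ on the other two. Therefore
$$
b_j(y)-b_l(y)=L_n(m_j/a_j-m_l/a_l)+O(1).
$$
At most one of the three numbers $b_l(y)$, say $b_j(y)$, is nonzero. Together with
$m_1+m_2+m_3=1$, these equations give
$$
m(y)=(1-\tau)a+\tau\mathbf e_j+O(1/L_n),\qquad\tau=a_jb_j(y)/L_n .
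$$
For each $j$ the parameter $\tau$ ranges from 0 to $1+O(1/L_n)$. This proves the claim.

Let $X$ be the surface with $a(n)=a'$ for all $n$, and let $Y$ be the one for which $a'$
and $a''$ alternate. The Martin boundary of $X$ is a tripod. That of $Y$ is the union of
two different tripods with the same endpoints, so it contains a simple closed curve. The
two are not homeomorphic.

It remains to construct the quasiconformal map. In the coordinate
$w=(\zeta-3j)/c_{n,j}$ we have $1/R_n=w+O(e^{-L_n})$ for $|w|\leq4$, by~\eqref{E:Pole}.
Interpolate between $1/R_n$ and $w$ in $2\leq|w|\leq3$ by means of a fixed cutoff
function. This maps $Q_n$, with dilatation $1+O(e^{-L})$, onto the round domain
$\{|\zeta-3j|\geq c_{n,j},\ j=1,2,3\}$, and turns the attaching maps into
$4^n+c_{n,j}/(\zeta-3j)$. The round domains for $a'$ and $a''$ are related by radial
stretchings in the discs $|\zeta-3j|\leq1$, with exponents $a'_j/a''_j$, and these respect
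the attaching maps. Together with the identity on $Z_1,Z_2,Z_3$ we get a homeomorphism
$X\to Y$. It is $K$-quasiconformal if $a''$ is close enough to $a'$ and $L$ is large
enough. \hfill\qed(Theorem~\ref{T:Three})

\begin{thebibliography}{99}

\bibitem{Be} I.~Benjamini, \emph{Instability of the Liouville property for
quasi-isometric graphs and manifolds of polynomial volume growth}, J. Theoret. Probab.
\textbf{4} (1991), 631--637.

\bibitem{CC} C.~Constantinescu and A.~Cornea, \emph{Ideale R\"ander Riemannscher
Fl\"achen}, Springer, Berlin, 1963.

\bibitem{DE} A.~Douady and C.~J.~Earle, \emph{Conformally natural extension of
homeomorphisms of the circle}, Acta Math. \textbf{157} (1986), 23--48.

\bibitem{He} M.~Heins, \emph{Riemann surfaces of infinite genus}, Ann. of Math. (2)
\textbf{55} (1952), 296--317.

\bibitem{HT} J.~M.~Hendrickx and J.~N.~Tsitsiklis, \emph{Convergence of type-symmetric
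and cut-balanced consensus seeking systems}, IEEE Trans. Automat. Control \textbf{58}
(2013), 214--218.

\bibitem{LL} A.~J.~Lazar and J.~Lindenstrauss, \emph{Banach spaces whose duals are $L_1$
spaces and their representing matrices}, Acta Math. \textbf{126} (1971), 165--193.

\bibitem{Ly} T.~Lyons, \emph{Instability of the Liouville property for quasi-isometric
Riemannian manifolds and reversible Markov chains}, J. Differential Geom. \textbf{26}
(1987), 33--66.

\bibitem{Ma} H.~Masaoka, \emph{Quasiconformal mappings and minimal Martin boundary of
$p$-sheeted unlimited covering surfaces of the once punctured Riemann sphere
$\hat{\C}\setminus\{0\}$ of Heins type}, Potential Theory in Matsue, Adv. Stud. Pure Math.
\textbf{44} (2006), 211--226.

\bibitem{Rep} H.~Masaoka, H.~Ishida, M.~Tsuji, S.~Segawa and M.~Nishio, \emph{Ideal
boundaries of covering surfaces and their quasiconformal deformations} (in Japanese),
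project report, Kyoto Sangyo University, \texttt{ksu.repo.nii.ac.jp/record/3043}.

\bibitem{MS97} H.~Masaoka and S.~Segawa, \emph{Harmonic dimension of covering surfaces
and minimal fine neighborhood}, Osaka J. Math. \textbf{34} (1997), 659--672.

\bibitem{MS05} H.~Masaoka and S.~Segawa, \emph{Quasiconformal mappings and minimal Martin
boundary of $p$-sheeted unlimited covering surfaces of the complex plane}, Kodai Math. J.
\textbf{28} (2005), 275--279.

\bibitem{NT} M.~Nakai and T.~Tada, \emph{Heins problem on harmonic dimensions}, Kodai
Math. J. \textbf{28} (2005), 310--327.

\bibitem{Se} S.~Segawa, \emph{Martin boundaries of Denjoy domains and quasiconformal
mappings}, J. Math. Kyoto Univ. \textbf{30} (1990), 297--316.

\end{thebibliography}

\end{document}
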